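# A short proof of Gromov–Hausdorff collapsing for fibered Calabi–Yau manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gross, Tosatti and Zhang proved that collapsing Ricci-flat Kähler metrics on an abelian fibered Calabi–Yau manifold over a curve converge to the metric completion of the regular part of the base, and that this completion is homeomorphic to the base. We give a short proof that needs no analysis of the singular fibers. Starting from the local convergence that defines the limit metric, it uses Fatou's lemma, Bishop's comparison inequality and the length–area inequality. The convergence argument works for a base of any dimension. The same method recovers their theorem on special Kähler limits.

## 1. Introduction

### Setting and statements

Let $M$ be a connected projective manifold of dimension $m$ with a nowhere vanishing holomorphic $m$-form $\Omega$. Let $f:M\to N$ be a surjective holomorphic map with connected fibers onto a projective manifold of dimension $n$, where $0<n<m$. Let $D\subset N$ be the set of critical values, and put
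$$N_0=N\setminus D,\qquad S=f^{-1}(D),\qquad M_0=M\setminus S,\qquad M_y=f^{-1}(y).$$
Then $S$ is a proper analytic subset of $M$, and $f:M_0\to N_0$ is a proper submersion.

Fix ample classes $\alpha$ on $M$ and $\alpha_0$ on $N$. For $0<t\le1$, let $\omega_t$ be the Ricci-flat Kähler metric in the class $f^*\alpha_0+t\alpha$ given by Yau's theorem [Y], and let $d_t$ be its distance function. Since $\omega_t^m$ is a constant multiple of $\Omega\wedge\overline\Omega$, the probability measure
$$\mu=\omega_t^m\Big/\int_M\omega_t^m$$
does not depend on $t$.

The limit metric $\omega$ is the Kähler metric on $N_0$ such that
$$\omega_t\to f^*\omega\quad\text{locally uniformly on }M_0\text{ as }t\to0, \tag{C}$$
with norms taken in a fixed metric. Its existence is [GTZ1, Theorem 1.1] when the smooth fibers are abelian varieties, and [TWY, Theorem 1.3] for arbitrary fibers. Statement (C) is part of the setup of [GTZ2], and it is the only result on collapsing that we use.

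Let $d_\omega$ be the Riemannian distance of $(N_0,\omega)$, and let $X$ be the metric completion of $(N_0,d_\omega)$.

**Theorem A.**

1. *The space $X$ is compact, and $(M,d_t)\to X$ in the Gromov–Hausdorff sense as $t\to0$.*
2. *If $n=1$, the inclusion $N_0\hookrightarrow X$ extends to a homeomorphism $N\to X$. In particular, $X\setminus N_0$ is finite.*

The case of $n=1$ and abelian fibers is the main theorem of Gross–Tosatti–Zhang [GTZ2, Theorem 1.1]. We prove Theorem A in Sections 2–4. In Section 5 we also deduce their second theorem [GTZ2, Theorem 1.2].

**Theorem B.** *If $M$ is an irreducible holomorphic symplectic manifold and $f$ is a Lagrangian fibration, then $\omega$ is special Kähler. Its affine structure is integral, and its Riemannian metric is a Monge–Ampère metric.*

### Previous proofs

Gross and Wilson [GW] treated elliptic K3 surfaces with singular fibers of type $I_1$ by gluing.

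The proof in [GTZ2] has two parts. The first bounds $\omega$ pointwise near $D$, using resolution of singularities, the monodromy theorem, semistable reduction and extensions of Hodge bundles. The second embeds $N_0$ in a subsequential limit by [GTZ1, Theorem 1.2], compares the renormalized limit measure with Hausdorff measure, and applies the Cheeger–Colding theory of limit spaces. The result was extended to arbitrary fibers in [TWY, Corollary 1.5].

Both parts have since been simplified. Yashan Zhang [Z] replaced the Hodge theory by a computation on a log resolution. Song, Tian and Zhang [STZ, Theorem 1.4] proved both the convergence and the homeomorphism for smooth bases of any dimension. Their convergence proof combines a diameter bound, cutoff functions, an almost-convexity theorem for the regular set, and the sharp local estimate $\omega_t\ge(1-o(1))f^*\omega$.

Yang Li [L, Theorem 6.1] gave another proof over a curve, under additional volume and fiber-diameter hypotheses. Székelyhidi [S] proved the homeomorphism for singular bases, and the codimension-two bound for $D$, using RCD spaces and Hörmander estimates. Analogues for the Kähler–Ricci flow and for constant scalar curvature metrics, which build on [S], appear in [LTZ] and [FL].

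### What is new

Theorems A and B are known. The contribution here is the proof, which replaces each of the two parts above by an elementary argument.

- **Convergence.** Fatou's lemma and one intersection number show that $f$ is asymptotically a Riemannian submersion in $L^1$ over all of $M$ (Lemma 1). Averaging over geodesics then gives the sharp lower bound for $d_t$. We need no theory of limit spaces, cutoff functions, almost-convexity theorem or pointwise lower bound for $\omega_t$. The diameter bound is proved along the way.
- **Topology.** We prove convergence first and deduce the topology of $X$ from it. In this order, it is enough to know that $\omega$ has finite area. We need no asymptotic, $L^p$ or Hölder estimate near $D$.

The only property of the singular fibers that enters is that $S$ has real codimension at least two.

Several ingredients are borrowed. Lemma 2 is standard, and its part (ii) is the segment inequality of [CC, Theorem 2.11]. Combining a one-sided bound with a cohomological integral is familiar from the fiberwise estimates of [TWY]. The reduction of convergence to a lower bound for distances is also familiar; see [LTZ, FL]. Controlling a neighborhood of a singular fiber by its boundary and its volume appears in [STZ, §5]. The length–area inequality is classical in conformal mapping.

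Local convergence as in (C) does not by itself determine a Gromov–Hausdorff limit, even without singular fibers. The flat metrics $\frac12dx^2+\frac12(dx+t\,d\theta)^2$ on $(\mathbb R/\mathbb Z)^2$ converge smoothly to $dx^2$, but they collapse to the circle with metric $\frac12dx^2$. Lemma 1 uses the Kähler condition to exclude such a loss of length.

## 2. Two lemmas

At a point of $M_0$, let $\lambda_1\ge\dots\ge\lambda_n>0$ be the nonzero eigenvalues of the Hermitian form $f^*\omega$ with respect to $\omega_t$. Define
$$e_t=\sum_{i=1}^n|\lambda_i-1|\ \text{ on }M_0,\qquad e_t=0\ \text{ on }S.$$

**Lemma 1.** $\displaystyle\int_M e_t\,d\mu\to0$ *as* $t\to0$.

*Proof.* Write $a=f^*\alpha_0$. For fixed $t$, Fatou's lemma and (C) give
$$\int_{M_0}f^*\omega\wedge\omega_t^{m-1}\le\lim_{s\to0}\int_M\omega_s\wedge\omega_t^{m-1}=a\cdot(a+t\alpha)^{m-1}. \tag{1}$$
The intersection numbers $c_j=\binom mj\,a^j\cdot(t\alpha)^{m-j}$ are nonnegative, and they vanish for $j>n$. Since $(\sum_i\lambda_i)\,\omega_t^m=m\,f^*\omega\wedge\omega_t^{m-1}$, we get
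$$\int_{M_0}\sum_i\lambda_i\,d\mu\le\frac{m\,a\cdot(a+t\alpha)^{m-1}}{(a+t\alpha)^m}=\frac{\sum_j jc_j}{\sum_jc_j}\le n. \tag{2}$$

Now fix $p\in M_0$ and a complex $n$-plane $H\subset T_pM$ transverse to the fiber. By the min–max principle and (C),
$$\lambda_n(p)\ge\min_{0\ne v\in H}\frac{|df(v)|_\omega^2}{|v|_{\omega_t}^2}\longrightarrow1 .$$
So the positive parts $(1-\lambda_i)_+$, which lie in $[0,1]$, tend to zero pointwise. Since $|\lambda-1|=(\lambda-1)+2(1-\lambda)_+$, inequality (2) and dominated convergence give
$$\int_M e_t\,d\mu\le2\sum_i\int_{M_0}(1-\lambda_i)_+\,d\mu\longrightarrow0.\qquad\square$$

For the next lemma, fix $t$. Put $k=2m$ and $L_t=\operatorname{diam}(M,d_t)$. The cut locus $\operatorname{Cut}(p)$ of a point $p$ is closed and has measure zero. For $q\notin\operatorname{Cut}(p)$, let $\gamma_{pq}:[0,1]\to M$ be the unique minimal geodesic from $p$ to $q$.

**Lemma 2.**

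(i) *For $0<s\le1$, every closed ball of radius $sL_t$ has $\mu$-measure at least $s^k$.*

(ii) *For every Borel function $h\ge0$,*
$$\iint_{M\times M}\int_0^1h(\gamma_{pq}(s))\,ds\,d\mu(p)\,d\mu(q)\le2^k\int_Mh\,d\mu .$$

(iii) *For almost every pair $(p,q)$, the geodesic $\gamma_{pq}$ lies in $M_0$.*

*Proof.* Bishop's inequality [P, §7.1] says that when $\operatorname{Ric}\ge0$, the Jacobian of $\exp_p$ is nonincreasing along rays up to the cut locus. Hence the injective map $q\mapsto\gamma_{pq}(s)=\exp_p(s\exp_p^{-1}q)$ has Jacobian at least $s^k$, and
$$\int_Mh(\gamma_{pq}(s))\,d\mu(q)\le s^{-k}\int_Mh\,d\mu. \tag{3}$$

For (i), take $h$ to be the indicator function of the closed ball of radius $sL_t$ about $p$. The left side of (3) is then $1$.

For (ii), use (3) for $s\ge\frac12$, and the symmetry $\gamma_{pq}(s)=\gamma_{qp}(1-s)$ for $s\le\frac12$.

For (iii), fix $p\in M_0$. If $\gamma_{pq}$ passes through $z\in S$, then $z\notin\operatorname{Cut}(p)$ and $q=\exp_p(\tau\exp_p^{-1}z)$ for some $\tau\in\mathbb R$. So $q$ lies in a smooth image of $(S\setminus\operatorname{Cut}(p))\times\mathbb R$. This product is a countable union of manifolds of dimension at most $k-1$, so its image has measure zero. $\square$

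## 3. Convergence: proof of Theorem A(1)

It suffices to let $t$ run through an arbitrary sequence tending to zero. Define a continuous function on $M_0\times M_0$ by
$$\rho(p,q)=d_\omega(f(p),f(q)).$$

**Step 1: the upper bound.** A piecewise smooth path in $N_0$ from $f(p)$ to $f(q)$ lifts to a path starting at $p$. Continue the lift to $q$ inside the connected fiber over $f(q)$. By (C), the $\omega_t$-length of the resulting path tends to the $\omega$-length of the original one. Therefore
$$\limsup_{t\to0}d_t(p,q)\le\rho(p,q). \tag{4}$$
Also by (C), the metrics $\omega_t$ are uniformly bounded on each compact subset of $M_0$. So the functions $d_t$ are locally Lipschitz on $M_0\times M_0$, uniformly in $t$. By (4), they are then uniformly bounded on each compact subset of $M_0\times M_0$.

**Step 2: a fixed compact set is almost dense.** For $0<\varepsilon\le\frac14$, choose a compact set $K_\varepsilon\subset M_0$ with $\mu(M\setminus K_\varepsilon)<\varepsilon^k$. By Lemma 2(i), every point of $M$ lies within $d_t$-distance $\varepsilon L_t$ of $K_\varepsilon$. Taking $\varepsilon=\frac14$ gives
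$$L_t\le\operatorname{diam}(K_{1/4},d_t)+\tfrac12L_t .$$
By Step 1, it follows that $L_t\le L$ for a constant $L$. Hence, for all $t$ and $\varepsilon$,
$$d_t(p,K_\varepsilon)\le\varepsilon L\qquad\text{for every }p\in M. \tag{5}$$

**Step 3: the lower bound.** On $M_0$ we have
$$|df(v)|_\omega\le\sqrt{\lambda_1}\,|v|_{\omega_t}\le(1+e_t)|v|_{\omega_t}.$$
By Lemma 2(iii), for almost every $(p,q)$ the path $f\circ\gamma_{pq}$ lies in $N_0$. Estimating its length gives
$$\rho(p,q)\le d_t(p,q)+L\int_0^1e_t(\gamma_{pq}(s))\,ds .$$
By Lemma 2(ii) and Lemma 1,
$$\iint_{M_0\times M_0}(\rho-d_t)_+\,d\mu\,d\mu\le2^kL\int_Me_t\,d\mu\longrightarrow0. \tag{6}$$

By Step 1 and the Arzelà–Ascoli theorem, the functions $d_t$ are precompact for locally uniform convergence on $M_0\times M_0$. Any subsequential limit is at most $\rho$ by (4), and at least $\rho$ almost everywhere by (6). By continuity it equals $\rho$. Thus
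$$d_t\to\rho\quad\text{locally uniformly on }M_0\times M_0. \tag{7}$$

**Step 4: conclusion.** For $p\in M_0$, let $t\to0$ in (5), using (7). This gives
$$d_\omega(y,f(K_\varepsilon))\le\varepsilon L\qquad\text{for every }y\in N_0, \tag{8}$$
and hence for every $y\in X$. Each $f(K_\varepsilon)$ is compact, so the complete space $X$ is totally bounded and therefore compact.

Compare $M$ with $K_\varepsilon$ by (5), $K_\varepsilon$ with $f(K_\varepsilon)$ through the map $f$, and $f(K_\varepsilon)$ with $X$ by (8). We obtain
$$d_{GH}\big((M,d_t),X\big)\le2\varepsilon L+\sup_{K_\varepsilon\times K_\varepsilon}|d_t-\rho| .$$
Let $t\to0$ and then $\varepsilon\to0$. $\square$

## 4. Topology: proof of Theorem A(2)

Now $n=1$, so $D$ is finite. The number $V=\int_{M_y}\omega_1^{m-1}>0$ is independent of $y\in N_0$. By (1) with $t=1$,
$$V\int_{N_0}\omega=\int_{M_0}f^*\omega\wedge\omega_1^{m-1}<\infty .$$
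So $(N_0,\omega)$ has finite area.

Fix a point of $D$ and a holomorphic coordinate $z=re^{\sqrt{-1}\theta}$ centered there, whose unit disc contains no other point of $D$. Write the Riemannian metric of $\omega$ as $\sigma^2|dz|^2$, and let $\ell(r)$ be the length of the circle $\Gamma_r=\{|z|=r\}$. By Cauchy–Schwarz,
$$\int_0^1\ell(r)^2\,\frac{dr}r=\int_0^1\Big(\int_0^{2\pi}\sigma\,d\theta\Big)^2r\,dr\le2\pi\int_0^1\!\!\int_0^{2\pi}\sigma^2\,r\,d\theta\,dr<\infty .$$
Therefore $\liminf_{r\to0}\ell(r)=0$.

Given $\varepsilon$, we can thus choose $r$ so that $\ell(r)<\varepsilon$ and the punctured disc $U_r=\{0<|z|\le r\}$ misses the compact set $f(K_\varepsilon)$. Every path from $U_r$ to $f(K_\varepsilon)$ meets $\Gamma_r$. By (8), every point of $U_r$ is therefore within distance $\varepsilon L$ of $\Gamma_r$, so
$$\operatorname{diam}(U_r,d_\omega)\le(2L+1)\varepsilon .$$
The sets $U_r$ are nested, so their diameters tend to zero as $r\to0$. Since $X$ is complete, the inclusion $N_0\hookrightarrow X$ extends to a continuous map $\Phi:N\to X$.

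The image of $\Phi$ is compact and dense, so $\Phi$ is surjective. Two distinct points $y,y'\in N$ are separated by a compact annulus in $N_0$. Every path in $N_0$ from a point near $y$ to a point near $y'$ crosses this annulus, so its length is at least a fixed positive constant. Hence $\Phi(y)\ne\Phi(y')$. A continuous bijection from a compact space to a metric space is a homeomorphism. $\square$

*Remark.* In [GTZ2], finiteness is stated for $X\setminus\phi(N_0)$, where $\phi:N_0\to X$ is a certain local isometry with dense image. This holds for every such $\phi$. Indeed, $\phi$ preserves lengths of paths, so it extends to a 1-Lipschitz map $X\to X$. The image of this extension is compact and dense, hence all of $X$. So $X\setminus\phi(N_0)$ has at most $|D|$ points.

## 5. The special Kähler limit: proof of Theorem B

A Kähler metric $\omega$ with complex structure $J$ is *special Kähler* if there is a flat torsion-free connection $\nabla$ with $\nabla\omega=0$ and $d^\nabla J=0$. The affine structure is *integral* if it has an atlas whose transition maps have integral linear parts. The metric is *Monge–Ampère* if, in affine coordinates, it is a Hessian with constant determinant.

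Let $\Theta$ be the holomorphic symplectic form, so that $m=2n$. We use two standard facts, which are also part of the setup of [GTZ2]. The smooth fibers are complex tori. Each $\omega_t$ is hyperkähler, with holomorphic symplectic form a constant multiple of $\Theta$. In particular there is a constant $\kappa_t>0$ with
$$|v|_{\omega_t}^2=\kappa_t\,|\iota_v\Theta|_{\omega_t}^2\qquad\text{for all }v\in T^{1,0}M .$$

**Step 1: a formula for $\omega$.** Let $y\in N_0$. Since $M_y$ is Lagrangian, the equation $\iota_v\Theta=f^*\beta$ identifies the holomorphic tangent space of $M_y$ at each point with the holomorphic cotangent space of $N$ at $y$. Setting $|v|_{\eta_y}=|\beta|_\omega$ defines a flat Kähler metric $\eta_y$ on $M_y$.

We have $\kappa_t^{-1}|v|^2_{\omega_t}=|f^*\beta|^2_{\omega_t}$, and $df$ has the same nonzero singular values as its transpose. So the eigenvalues of $\kappa_t^{-1}\omega_t|_{M_y}$ with respect to $\eta_y$ are exactly $\lambda_1,\dots,\lambda_n$. By Lemma 1 and Fubini's theorem, there is a sequence $t\to0$ along which
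$$\kappa_t^{-1}\omega_t|_{M_y}\to\eta_y\quad\text{in }L^1(M_y),\text{ for almost every }y.$$
The left side represents the class $(t/\kappa_t)\,\alpha|_{M_y}$. Hence $t/\kappa_t$ tends to some $c>0$ along this sequence, and $[\eta_y]=c\,\alpha|_{M_y}$ for almost every $y$. By continuity, this holds for every $y\in N_0$.

For a real tangent vector $\xi\in T_yN$, put $\theta_\xi=(\iota_{\tilde\xi}\Theta)|_{M_y}$, where $\tilde\xi$ is any lift of $\xi$ along $M_y$. The map $\xi\mapsto\theta_\xi$ is, up to sign, dual to the identification above. So it is a complex linear isomorphism onto the holomorphic 1-forms on $M_y$, and $|\theta_\xi|_{\eta_y}$ is a universal constant times $|\xi|_\omega$.

For a $(1,0)$-form $\theta$ we have $n\sqrt{-1}\,\theta\wedge\bar\theta\wedge\eta_y^{n-1}=|\theta|_{\eta_y}^2\,\eta_y^n$. Integrate this over $M_y$, use $[\eta_y]=c\,\alpha|_{M_y}$, and polarize. The result is
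$$\omega(\xi,\xi')=c'\int_{M_y}[\operatorname{Re}\theta_\xi]\cup[\operatorname{Re}\theta_{\xi'}]\cup\alpha^{n-1}, \tag{9}$$
where $c'\neq0$ is a real constant independent of $y$.

**Step 2: the affine structure.** Formula (9) is the Donagi–Witten metric on the base of an integrable system [DW], [F, §3]. We include the standard verification of its properties.

Trivialize $f$ smoothly over a small ball $B\subset N_0$. Choose loops $\gamma_1,\dots,\gamma_{2n}$ forming a basis of $H_1(M_y,\mathbb Z)$. The 1-form $\xi\mapsto\int_{\gamma_j}\theta_\xi$ is the fiber integral of the closed form $\Theta$ along $B\times\gamma_j\to B$. It is therefore closed, and equals $dv_j+\sqrt{-1}\,du_j$ for real functions $v_j,u_j$. Since it is complex linear, $dv_j\circ J=-du_j$.

The map $\xi\mapsto[\operatorname{Re}\theta_\xi]$ is an isomorphism onto $H^1(M_y,\mathbb R)$, so $v_1,\dots,v_{2n}$ are local coordinates. They are unique up to $GL(2n,\mathbb Z)$ and translations, so they define an integral affine structure. Let $\nabla$ be its flat torsion-free connection, and write $\partial_j=\partial/\partial v_j$.

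By (9), the matrix $Q_{ij}=\omega(\partial_i,\partial_j)$ is constant, so $\nabla\omega=0$. Also $J=-\sum_l du_l\otimes\partial_l$, so $d^\nabla J=0$. Thus $\omega$ is special Kähler. Its Riemannian metric is
$$g_{ij}=\omega(\partial_i,J\partial_j)=-\partial_j\Big(\sum_lQ_{il}u_l\Big).$$
This is a symmetric Jacobian matrix, so it is locally a Hessian by the Poincaré lemma. Finally, $\det g=\det Q\cdot\det J=\det Q$ is constant. $\square$

## References

[CC] J. Cheeger, T. Colding, *Lower bounds on Ricci curvature and the almost rigidity of warped products*, Ann. of Math. 144 (1996), 189–237.

[DW] R. Donagi, E. Witten, *Supersymmetric Yang–Mills theory and integrable systems*, Nuclear Phys. B 460 (1996), 299–334.

[F] D. Freed, *Special Kähler manifolds*, Comm. Math. Phys. 203 (1999), 31–52.

[FL] F. T.-H. Fong, J. Liu, *Gromov–Hausdorff convergence of constant scalar curvature Kähler metrics near the canonical class*, arXiv:2610.21934.

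[GTZ1] M. Gross, V. Tosatti, Yuguang Zhang, *Collapsing of abelian fibered Calabi–Yau manifolds*, Duke Math. J. 162 (2013), 517–551.

[GTZ2] M. Gross, V. Tosatti, Yuguang Zhang, *Gromov–Hausdorff collapsing of Calabi–Yau manifolds*, Comm. Anal. Geom. 24 (2016), 93–113; arXiv:1304.1820.

[GW] M. Gross, P. M. H. Wilson, *Large complex structure limits of K3 surfaces*, J. Differential Geom. 55 (2000), 475–546.

[L] Y. Li, *On collapsing Calabi–Yau fibrations*, arXiv:1706.10250.

[LTZ] M.-C. Lee, V. Tosatti, J. Zhang, *Gromov–Hausdorff limits of immortal Kähler–Ricci flows*, arXiv:2602.19913.

[P] P. Petersen, *Riemannian Geometry*, 3rd ed., Springer, 2016.

[S] G. Székelyhidi, *Gromov–Hausdorff limits of collapsing Calabi–Yau fibrations*, arXiv:2505.14939.

[STZ] J. Song, G. Tian, Z. Zhang, *Collapsing behavior of Ricci-flat Kähler metrics and long time solutions of the Kähler–Ricci flow*, arXiv:1904.08345.

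[TWY] V. Tosatti, B. Weinkove, X. Yang, *The Kähler–Ricci flow, Ricci-flat metrics and collapsing limits*, Amer. J. Math. 140 (2018), 653–698.

[Y] S.-T. Yau, *On the Ricci curvature of a compact Kähler manifold and the complex Monge–Ampère equation, I*, Comm. Pure Appl. Math. 31 (1978), 339–411.

[Z] Yashan Zhang, *Collapsing limits of the Kähler–Ricci flow and the continuity method*, arXiv:1705.01434.
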